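# Merging Must Compound: Limits of Deterministic Distributed Summaries in Minkowski $p$-Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

Deterministic summaries for $\ell_2$ can be merged without loss. For other $\ell_p$ norms, the summaries of Cormode, Dickens and Woodruff lose a factor at every level of a merge tree. We show that compounding is unavoidable, assuming that random $k$-SAT has no short nondeterministic refutations.

For every $p\ge1$ that is not an even integer, any deterministic summary of an $n\times d$ matrix with size and merge time $\mathrm{poly}(d)$ has distortion $n^{\Omega(1/\log d)}$, over a wide range of $n$. The same holds for $\ell_p$-regression. Randomness or unbounded time would give distortion $1+\varepsilon$.

The obstacle is specific to merging. We also give a deterministic one-pass algorithm with distortion $\mathrm{poly}(d\log n)$, whose exponent for $p>2$ is at most $1/(4p)$.

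## 1 Introduction

A large matrix is often spread over many machines. A standard way to process it is to summarize each part, combine the summaries in pairs, and solve the problem from the one summary that remains. In the Euclidean norm this needs no randomness. The matrix $A^TA$ is additive over blocks of rows, and Frequent Directions is a mergeable low-rank substitute for it [GLPW16].

Cormode, Dickens and Woodruff [CDW18] sought such summaries for the other $\ell_p$ norms. They wanted determinism, for reliability and for safety against adaptive inputs, together with polynomial running time, in both the streaming and the distributed model. Their subspace embedding loses a factor $d$ at each level of the tree. With storage $n^\gamma d$ there are $O(1/\gamma)$ levels, so the distortion is $d^{O(1/\gamma)}$. With storage $\mathrm{poly}(d)$, that bound becomes a power of $n$.

Woodruff and Yasuda [WY22] removed this loss in the streaming model for $p>2$. It is natural to expect the same for merge trees, since nothing in information theory prevents it. Sampling by Lewis weights [CP15], with accuracy $\varepsilon/\log n$ at each level, gives distortion $1+O(\varepsilon)$ with $\mathrm{poly}(d,\log n,1/\varepsilon)$ rows. A deterministic algorithm with unbounded time can search for such a sample.

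We show that efficient deterministic merging cannot come close to this, whatever form the summary takes.

**Summary of Results.** The lower bounds assume Hypothesis 2.2, on refuting random $k$-SAT. The streaming algorithm is unconditional.

**Section 3** shows that every efficient compression of parity constraints confuses two instances whose $\ell_p$ costs differ by a constant factor. This happens at half of all Boolean query vectors.

**Section 4** contains the main result. These constant factors can be made to multiply up the tree while the dimension grows only additively, which forces distortion $n^{\Omega(1/\log d)}$. For $d=\log^3n$, polylogarithmic size and merge time force distortion $n^{\Omega(1/\log\log n)}$. Simply storing $A^TA$ achieves $n^{|1/2-1/p|}$.

**Section 5** transfers the bound to $\ell_p$-regression.

**Section 6** gives a deterministic streaming algorithm with distortion $\mathrm{poly}(d\log n)$, so the two models are far apart. For $p=2j+2\theta>2$, with $j$ an integer and $0\le\theta<1$, the distortion is $O((d\log n)^{\theta(1-\theta)/p})$ on entries of size $\mathrm{poly}(n)$.

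Proofs are in the Supplementary Material.

The restriction on $p$ is necessary: for even $p$, the sum of the $p$-th tensor powers of the rows is an exact mergeable summary. We leave two gaps. Our lower bound is exponential in $\log n/\log d$, while merge-and-reduce gives $d^{O(\log n/\log d)}$. We also prove no growing lower bound for streaming.

**Comparison to Related Work.**

*Lower bounds for $\ell_p$ summaries.* Li, Wang and Woodruff [LWW21] prove information-theoretic bounds on the size of subspace sketches. Such arguments cannot give our result, because small accurate mergeable summaries exist. We borrow their use of the high-order Fourier coefficients of $|\cdot|^p$ for non-even $p$.

*Streaming versus merging.* Mergeable summaries were formalized in [ACH+12]. Feldman et al. [FMS+06] simulate deterministic streaming algorithms for symmetric functions by merge trees, but in superpolynomial time. Price and Xun [PX24] give a space lower bound for mergeable summaries for PCA. Our separation is computational, and it holds against every polynomial space bound.

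*Hardness of derandomization.* A deterministic algorithm can supply certificates that a randomized one cannot. This idea underlies hardness results for range avoidance [ILW23, CL24, Ila25, RWZ25]. Section 3 adapts it, together with Lautemann's covering by shifts [Lau83]. It yields only a small constant gap. Our main contribution is the amplification in Section 4, which uses noise flooding as in cryptography [AJL+12].

*Deterministic upper bounds.* For $p>2$, [WY22] achieve distortion $O((d\log n)^{1/2-1/p})$ in $\tilde O(d^2)$ space. We lower the exponent by using more space, for example from $1/6$ to $1/12$ at $p=3$. Our weights are a rounded form of online Lewis weights [BDM+20, WY23], and we use the pseudodeterminant argument of [WY22].

A deterministic $\ell_p$ coreset is proposed in [CDFS26]. We have not verified it and do not use it. For non-even $p$, a polynomial-time $(1+\varepsilon)$ construction with $\mathrm{poly}(d/\varepsilon)$ rows and polynomial bit length could be merged, and so would refute Hypothesis 2.2.

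## 2 Preliminaries and Notation

The input is $A\in\mathbb Z^{n\times d}$. Logarithms are base two, and $\mathbf e_i$ is a standard basis vector. We call a real number $p\ge1$ *non-even* if it is not an even integer. Constants may depend on $p$.

### 2.1 Computation Models

**The Distributed Summary Model.** Let $n$ be a power of two, and place the rows of $A$ at the leaves of a complete binary tree.

**Definition 2.1.** A *merge scheme of cost $S$* has three parts.

- Each leaf maps its row to a string of $S$ bits, by an arbitrary function.
- Each internal node computes a string of $S$ bits from the strings of its children, by a Boolean circuit of size at most $S$. Different nodes may use different circuits.
- An arbitrary function maps the root string and a query $x\in\mathbb R^d$ to a number $\mathrm{Est}(x)$.

The scheme has *distortion $\Delta$* if, for every integer matrix with entries in $[-n,n]$ and every $x$,
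$$\mathrm{Est}(x)\le\|Ax\|_p\le\Delta\cdot\mathrm{Est}(x).$$

Only the merges need to be efficient, and the summary need not be a matrix. A node of polynomial fan-in, as in [CDW18], is simulated by a binary subtree that concatenates its inputs. Since the circuits are non-uniform, the model also covers a randomized scheme whose coins are fixed before the input is chosen.

**The Streaming Model.** The rows arrive one at a time, and a single state is updated after each. The estimate is computed from the final state.

### 2.2 The Refutation Hypothesis

In a random $k$-CNF on $m$ variables, all literals are chosen independently and uniformly. A nondeterministic circuit is a *refuter* for $m^c$ clauses if it rejects every satisfiable formula of that size and accepts a random one with probability at least $1/2$.

**Hypothesis 2.2.** For every integer $c$ there is a $k$ such that, for every $\kappa$ and all sufficiently large $m$, there is no refuter of size $m^\kappa$ for $k$-CNFs with $m$ variables and $m^c$ clauses.

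This is a nondeterministic form of Feige's hypothesis [Fei02] at polynomial density; see [PS19] for related conjectures. The best polynomial-size witnesses we know of need $m^{1.4}$ clauses for $k=3$ [FKO06], and $m^{\Omega(k)}$ clauses in general [GKM22].

## 3 Finding Collisions

Fix $c\ge3$, take $k$ from Hypothesis 2.2, and put $\varepsilon=2^{-k}$. Let $N$ be the largest power of two that is at most $m^c$. Let
$$\mathcal Z=\{(z_0,\dots,z_m)\in\{\pm1\}^{m+1}: z_0=1\}.$$

An *instance* $I=(E,y)$ consists of tuples $E_1,\dots,E_N\in\{0,\dots,m\}^k$ and signs $y\in\{\pm1\}^N$. Its correlation with $z\in\mathcal Z$ is
$$\mathrm{corr}(I,z)=\frac1N\sum_{j=1}^N y_j\chi_j(z),\qquad \chi_j(z)=\prod_{i=1}^k z_{E_j(i)}.$$

Under any compression, most instances collide with many others. If such collisions never changed a correlation by much, they would certify that a random instance has no good assignment.

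**Lemma 3.1.** Assume Hypothesis 2.2 and fix $\kappa$. The following holds for all sufficiently large $m$. Let $\Sigma$ be any circuit of size at most $m^\kappa$ that maps instances to strings of a fixed length at most $N/m$. Then for at least half of all $z\in\mathcal Z$ there are instances $I^+,I^-$ with
$$\Sigma(I^+)=\Sigma(I^-),\qquad \mathrm{corr}(I^+,z)\ge\varepsilon,\qquad \mathrm{corr}(I^-,z)\le\varepsilon/2 .$$

The next lemma turns correlation into $\ell_p$ cost. It is the only place where we need $p$ to be non-even.

**Lemma 3.2.** Let $p$ be non-even and put $F=2^{k-1}N$. There are constants $\alpha\ge1$ and $\beta>0$, depending only on $p$ and $k$, and a set $\mathcal G\subset\mathbb Z^{m+1}$, with the following properties.

1. $|\mathcal G|\le(2m+2)^k$, and $\|g\|_1\le 2k+1$ for all $g\in\mathcal G$.
2. From an instance $I$ one can compute in polynomial time $g_1(I),\dots,g_F(I)\in\mathcal G$ such that, for all $z\in\mathcal Z$,
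$$\sum_{f=1}^F|\langle g_f(I),z\rangle|^p=F\big(\alpha+\beta\,\mathrm{corr}(I,z)\big).$$

## 4 $\ell_p$-Subspace Embeddings on a Merge Tree

**Theorem 4.1.** Assume Hypothesis 2.2. For every non-even $p$ and every integer $C\ge1$ there are $K,\delta>0$ such that the following holds for all sufficiently large $d$. If $n$ is a power of two with $d^K\le n\le2^{d^{1/3}}$, then every merge scheme of cost $d^C$ has distortion at least
$$n^{\delta/\log d}.$$

In this range $\log n\le d$, so the theorem covers every cost $\mathrm{poly}(d,\log n)$. It rules out distortion $\mathrm{poly}(d,\log n)$ as soon as $n=d^{\omega(\log d)}$.

The theorem follows from an explicit failure of the scheme.

**Proposition 4.2.** Under the assumptions of Theorem 4.1, and for any merge scheme of cost $d^C$, there are

- $n\times d$ integer matrices $A^-,A^+$ with entries in $[-n,n]$ and the same root string,
- a vector $x^*\in\mathbb Z^d$ with $x^*_1=1$ and $\|x^*\|_\infty\le n^{2\log n}$, and
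- numbers $1\le c_-\le c_+\le n^2$ with $c_+/c_-\ge n^{\delta/\log d}$,

such that $\|A^-x^*\|_p\le c_-$ and $\|A^+x^*\|_p\ge c_+$.

We cut the tree into stages of fan-in $F$. By Section 3, a node at the top of a stage can be fooled by a constant factor at some Boolean vector $z$. We want its whole subtree to act as a single row $a$ whose weight is uncertain by that factor. Such rows can then be used to fool the next stage.

The difficulty is that different nodes are fooled at different vectors $z$, while there is only one query. A tensor product of the stages would multiply the dimensions and is too large.

Instead we add a few new coordinates and restrict the query to a secret subspace $\{(x,Mx)\}$. A node receives rows of the form $(U^Tg,g)$, with $U=za^T-M$. On the secret subspace, such a row takes the value $\langle g,z\rangle\langle a,x\rangle$. If $M$ has large random entries, then $U$ is almost independent of $z$, so the node cannot protect this particular $z$.

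All nodes of a stage can share the same $M$, since none of them sees the input of another. Higher nodes may learn $M$, but by then the information is gone, and a fresh secret is used against them.

## 5 Application: $\ell_p$-Regression

**$\ell_p$-Regression Problem:** The leaves hold the rows of $[A,b]$. From the root string alone, output $\hat x$ with $\|A\hat x-b\|_p\le\Delta\min_x\|Ax-b\|_p$.

A regression summary need not estimate norms. However, $d$ extra rows can make the best solution depend on the uncertain quantity in Proposition 4.2.

**Theorem 5.1.** Assume Hypothesis 2.2. For every non-even $p$ and every $C$ there are $K,\delta>0$ such that, for large $d$ and $n$ as in Theorem 4.1, the following holds. Every merge scheme of cost $d^C$ that solves $\ell_p$-regression on integer inputs with $O(\log^2n)$-bit entries has $\Delta\ge\frac18n^{\delta/\log d}$.

## 6 $\ell_p$-Subspace Embeddings in a Stream

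A streaming algorithm sees the geometry of all earlier rows. It can therefore fix the weight of each row on arrival and never compress a summary again.

**Theorem 6.1.** Fix a rational $p\ge1$. Let $A$ have integer entries in $[-2^B,2^B]$, where $B\ge\log(nd)$. There is a deterministic one-pass algorithm with update time $\mathrm{poly}(d,B)$ and the following guarantees.

1. If $p\le2$, it keeps $O(d^2B)$ bits between updates and has distortion $O((dB)^{1/p-1/2})$.
2. If $p=2j+2\theta>2$, with $j$ an integer and $0\le\theta<1$, it keeps $O(d^{2j+2}B)$ bits and has distortion $O((dB)^{\theta(1-\theta)/p})$.

The estimate is a convex function of $x$. Running the algorithm on $[A,b]$ therefore solves regression with the same approximation factor.

In case 2, the improvement comes from keeping both of the even moments adjacent to $p$. The vectors on which one moment is a poor estimate are handled well by the other.

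## References

[ACH+12] P. Agarwal, G. Cormode, Z. Huang, J. Phillips, Z. Wei, K. Yi. Mergeable summaries. PODS 2012.

[AJL+12] G. Asharov, A. Jain, A. López-Alt, E. Tromer, V. Vaikuntanathan, D. Wichs. Multiparty computation with low communication, computation and interaction via threshold FHE. Eurocrypt 2012.

[BDM+20] V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. Woodruff, S. Zhou. Near optimal linear algebra in the online and sliding window models. FOCS 2020.

[CDFS26] R. Chhaya, A. Dasgupta, D. Feldman, S. Shit. Deterministic coreset for Lp subspace. arXiv:2601.00361.

[CDW18] G. Cormode, C. Dickens, D. Woodruff. Leveraging well-conditioned bases: streaming and distributed summaries in Minkowski $p$-norms. ICML 2018.

[CL24] Y. Chen, J. Li. Hardness of range avoidance and remote point for restricted circuits via cryptography. STOC 2024.

[CP15] M. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. STOC 2015.

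[Fei02] U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.

[FKO06] U. Feige, J. H. Kim, E. Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. FOCS 2006.

[FMS+06] J. Feldman, S. Muthukrishnan, A. Sidiropoulos, C. Stein, Z. Svitkina. On the complexity of processing massive, unordered, distributed data. arXiv:cs/0611108.

[GKM22] V. Guruswami, P. Kothari, P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC 2022.

[GLPW16] M. Ghashami, E. Liberty, J. Phillips, D. Woodruff. Frequent Directions: simple and deterministic matrix sketching. SIAM J. Comput., 2016.

[Ila25] R. Ilango. The oracle derandomization hypothesis is false (and more) assuming no natural proofs. STOC 2025.

[ILW23] R. Ilango, J. Li, R. Williams. Indistinguishability obfuscation, range avoidance, and bounded arithmetic. STOC 2023.

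[Lau83] C. Lautemann. BPP and the polynomial hierarchy. Inf. Process. Lett., 1983.

[LWW21] Y. Li, R. Wang, D. Woodruff. Tight bounds for the subspace sketch problem with applications. SIAM J. Comput., 2021.

[PS19] J. Pich, R. Santhanam. Why are proof complexity lower bounds hard? FOCS 2019.

[PX24] E. Price, Z. Xun. Spectral guarantees for adversarial streaming PCA. arXiv:2408.10332.

[RWZ25] H. Ren, Y. Wang, Y. Zhong. Hardness of range avoidance and proof complexity generators from demi-bits. Preprint, 2025.

[WY22] D. Woodruff, T. Yasuda. High-dimensional geometric streaming in polynomial space. FOCS 2022.

[WY23] D. Woodruff, T. Yasuda. Online Lewis weight sampling. SODA 2023.

---

# Supplementary Material

## A Proofs for Section 3

**Proof of Lemma 3.1.** Put $q=8/\varepsilon^2$ and $\zeta=\varepsilon^2/8$. Call $(E,y)$ *crowded* if there are $y^1,\dots,y^q\in\{\pm1\}^N$ such that
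$$\Sigma(E,y^i)=\Sigma(E,y)\ \text{ for all } i,\qquad \langle y^i,y^{i'}\rangle\le\zeta N\ \text{ for all } i\ne i'.$$
A nondeterministic circuit of polynomial size recognizes crowded instances.

*Most instances are crowded.* Fix $E$, and partition the sign vectors by the value of $\Sigma(E,\cdot)$. In each class, either all members are crowded or none is.

In a class that is not crowded, choose a maximal family with pairwise inner products at most $\zeta N$. It has fewer than $q$ members, and every vector in the class has inner product more than $\zeta N$ with one of them. By Hoeffding's inequality, the class has measure at most $q\exp(-\zeta^2N/2)$. There are at most $2^{N/m}$ classes. Hence, for large $m$ and uniform $y$,
$$\Pr[(E,y)\text{ is not crowded}]\le q\,2^{N/m}\exp(-\zeta^2N/2)\le2^{-m}.\tag{1}$$

*A crowded instance has a partner of low correlation.* For any $z$, Cauchy–Schwarz gives
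$$\frac1q\sum_i\mathrm{corr}((E,y^i),z)\le\frac{\|\sum_iy^i\|_2}{q\sqrt N}\le\sqrt{1/q+\zeta}=\varepsilon/2 .$$
So some $(E,y^i)$ has correlation at most $\varepsilon/2$ with $z$. It therefore suffices to show that
$$Z=\{z\in\mathcal Z:\ \mathrm{corr}(I,z)\ge\varepsilon\text{ for some crowded }I\}$$
contains at least half of $\mathcal Z$. Suppose it does not. We construct a refuter.

*Covering by shifts.* The set $\mathcal Z$ is a group under coordinatewise multiplication. Choose $u^1,\dots,u^{m+1}\in\mathcal Z$ at random. For a fixed $z$, the probability that all the products $zu^i$ lie in $Z$ is less than $2^{-(m+1)}$. By a union bound over the $2^m$ vectors $z$, we can fix the shifts so that every $z$ has some $zu^i\notin Z$.

Let $I^u$ be the instance $I$ with each $y_j$ replaced by $y_j\chi_j(u)$. Then $\mathrm{corr}(I^u,zu)=\mathrm{corr}(I,z)$. Let $\mathcal T$ be the nondeterministic circuit that accepts $I$ when all of $I^{u^1},\dots,I^{u^{m+1}}$ are crowded.

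If $\mathrm{corr}(I,z)\ge\varepsilon$ for some $z$, choose $i$ with $zu^i\notin Z$. Then $I^{u^i}$ is not crowded, so $\mathcal T$ rejects $I$. On the other hand, for every $E$ and uniform $y$, (1) shows that $\mathcal T$ accepts with probability at least $1-(m+1)2^{-m}$.

*Refuting a CNF.* Take the first $N$ clauses of a $k$-CNF. Write the $i$-th literal of clause $j$ as the condition $s_{ji}z_{v_{ji}}=1$. For each nonempty $P\subseteq[k]$, form an instance $I_P$ as follows. Its $j$-th tuple has $v_{ji}$ in each position $i\in P$ and $0$ in the other positions. Its $j$-th sign is $(-1)^{|P|+1}\prod_{i\in P}s_{ji}$.

If $z$ satisfies clause $j$, then $\prod_i(1-s_{ji}z_{v_{ji}})=0$. Expanding this product and averaging over $j$, we see that a satisfying assignment has
$$\sum_{P\ne\emptyset}\mathrm{corr}(I_P,z)=1.$$
Thus some $I_P$ has correlation at least $\varepsilon$ and is rejected by $\mathcal T$.

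For a random formula, the signs of each $I_P$ are uniform given its tuples. So $\mathcal T$ accepts all the $I_P$ with probability at least $1-2^k(m+1)2^{-m}>1/2$.

Accepting exactly in this case gives a refuter of size $m^{\kappa'}$, where $\kappa'$ depends only on $\kappa,c,k$. For large $m$, this contradicts Hypothesis 2.2. ∎

**Proof of Lemma 3.2.** For an integer $b$ and uniform $s\in\{\pm1\}^k$, put
$$\alpha=\mathbb E\Big|b+\sum_is_i\Big|^p,\qquad \beta_0=\mathbb E\Big[\prod_is_i\cdot\Big|b+\sum_is_i\Big|^p\Big].$$
The number $2^k\beta_0$ is the $k$-th finite difference of $|\tau|^p$ at the points $\tau=b-k,b-k+2,\dots,b+k$. We choose $b$ so that it is nonzero.

- If $p$ is not an integer, or if $p\ge k$, take $b=k+1$. All the points are positive, and the $k$-th derivative of $\tau^p$ never vanishes for $\tau>0$. The mean value theorem for finite differences gives $\beta_0\ne0$.
- Otherwise $p$ is an odd integer less than $k$. Take $b=k-1$. The $k$-th difference of the polynomial $\tau^p$ is zero. The function $|\tau|^p-\tau^p$ equals $2$ at the first point, $\tau=-1$, and vanishes at the others. So $2^k\beta_0=\pm2$.

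In both cases $b+\sum_is_i$ is odd, so $\alpha\ge1$. Put $\beta=|\beta_0|$.

Let $\mathcal G$ consist of all vectors $b\mathbf e_0+\sum_{i=1}^ks_i\mathbf e_{v_i}$ with $s_i\in\{\pm1\}$ and $v_i\in\{0,\dots,m\}$. Property 1 is immediate.

For constraint $j$, list the $2^{k-1}$ such vectors with $v=E_j$ and $\prod_is_i=y_j\,\mathrm{sgn}(\beta_0)$. Substituting $s_i'=s_iz_{v_i}$, their total cost at $z$ is
$$\sum_{s'\in\{\pm1\}^k}\frac{1+y_j\,\mathrm{sgn}(\beta_0)\chi_j(z)\prod_is_i'}{2}\,\Big|b+\sum_is_i'\Big|^p=2^{k-1}\big(\alpha+\beta y_j\chi_j(z)\big).$$
Summing over $j$ gives property 2. ∎

## B Proofs for Section 4

**Proof of Proposition 4.2.**

*Parameters.* Put $c=4C+13$ and $m=\lfloor d^{1/4}\rfloor$. Take $k,\varepsilon,N,F,\alpha,\beta,\mathcal G$ from Section 3. Then $F=2^r$ for an integer $r$, and for large $d$,
$$d^C\le N/m,\qquad d^3\le F,\qquad r\le c\log d .$$
Set $K=c$, and define
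$$L=\Big\lfloor\frac{\log n}{r}\Big\rfloor,\qquad t=\lceil3d^{1/3}\rceil,\qquad \lambda_+=F(\alpha+\beta\varepsilon),\qquad\lambda_-=F(\alpha+\beta\varepsilon/2).$$
Since $d^K\le n\le 2^{d^{1/3}}$, we have $L\ge1$ and $\log n/(2c\log d)\le L\le d^{1/3}$.

We work in one subtree of height $Lr$ and put zero rows at all other leaves. The nodes of this subtree at height $\ell r$ form *stage $\ell$*. A node of stage $\ell\ge1$ has $F$ descendants in stage $\ell-1$.

Define dimensions and magnitudes from the top down. Start with $D_L=R_L=1$, and for $\ell=L,\dots,1$ put
$$D_{\ell-1}=D_\ell+t(m+1),\qquad H_\ell=4d^2R_\ell,\qquad R_{\ell-1}=(2k+1)H_\ell .$$
For large $d$,
$$D_0=1+Lt(m+1)\le d,\qquad R_0\le d^{3L}\le F^L\le n .$$
Vectors with $D_0$ coordinates are padded with zeros to length $d$. Let $\mathcal B_\ell$ be the set of $(m+1)\times D_\ell$ integer matrices with entries in $[-H_\ell,H_\ell]$.

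*Secrets.* For $\ell=1,\dots,L$, in this order, we will choose a tuple $M_\ell=(M_{\ell,1},\dots,M_{\ell,t})\in\mathcal B_\ell^{\,t}$. It defines a linear map
$$\iota_\ell:\mathbb R^{D_\ell}\to\mathbb R^{D_{\ell-1}},\qquad \iota_\ell x=(x,M_{\ell,1}x,\dots,M_{\ell,t}x).$$
Let $J_\ell=\iota_1\circ\dots\circ\iota_\ell$, and let $J_0$ be the identity.

Let $v$ be a node of stage $\ell$ and let $a\in\mathbb Z^{D_\ell}$. We say that $v$ *serves* $a$ if there are $F^\ell\times D_0$ integer matrices $A^-,A^+$ with entries in $[-R_0,R_0]$ such that:

- placed on the leaves below $v$, they produce the same string at $v$;
- for all $x\in\mathbb R^{D_\ell}$,
$$\|A^-J_\ell x\|_p^p\le\lambda_-^\ell|\langle a,x\rangle|^p,\qquad\|A^+J_\ell x\|_p^p\ge\lambda_+^\ell|\langle a,x\rangle|^p.\tag{2}$$

This property depends only on $M_1,\dots,M_\ell$. A leaf serves every $a$ with $\|a\|_\infty\le R_0$, by taking $A^\pm=a^T$.

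For $\ell\ge1$, $i\in[t]$, $U\in\mathcal B_\ell$ and $g\in\mathcal G$, define
$$\rho(i,U,g)=(U^Tg,0,\dots,0,g,0,\dots,0)\in\mathbb Z^{D_{\ell-1}},$$
where $g$ occupies the $i$-th of the $t$ new blocks. Then $\|\rho(i,U,g)\|_\infty\le R_{\ell-1}$, and
$$\langle\rho(i,U,g),\iota_\ell x\rangle=\langle g,(U+M_{\ell,i})x\rangle.\tag{3}$$

For $v$ in stage $\ell$, call $U$ *usable at $(v,i)$* if every stage-$(\ell-1)$ descendant of $v$ serves $\rho(i,U,g)$ for every $g\in\mathcal G$. Usability depends only on $M_1,\dots,M_{\ell-1}$. We maintain the following invariant.

> $P(\ell)$: The tuples $M_1,\dots,M_{\ell-1}$ are fixed. For every $v$ in stage $\ell$ and every $i\in[t]$, at least $7/8$ of the matrices in $\mathcal B_\ell$ are usable at $(v,i)$.

$P(1)$ holds because every matrix is usable at stage $1$.

**Claim.** Suppose $P(\ell)$ holds, and choose $M_\ell$ uniformly at random. Then for each $v$ in stage $\ell$ and each $a\in\mathbb Z^{D_\ell}$ with $\|a\|_\infty\le R_\ell$,
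$$\Pr[v\text{ does not serve }a]\le(3/4)^t .$$

*Proof of the claim.* For every stage-$(\ell-1)$ node $u$ and every vector $\rho$ that it serves, fix witnesses $A^\pm(u,\rho)$. Let $\sigma(u,\rho)$ be the string they both produce at $u$. These choices are made before $M_\ell$ is drawn. Let $u_1,\dots,u_F$ be the stage-$(\ell-1)$ descendants of $v$.

For $U$ usable at $(v,i)$, define a map $\Sigma_{i,U}$ on instances. Given $I$, place the string $\sigma(u_f,\rho(i,U,g_f(I)))$ at each node $u_f$. Run the merges up to $v$, and output the string at $v$.

Only $F|\mathcal G|$ strings of $d^C$ bits can be placed in this way, so they can be hardwired. There are $F-1$ merges, each of size at most $d^C$. Thus $\Sigma_{i,U}$ has a circuit of size $m^\kappa$, where $\kappa$ depends only on $C$ and $k$. Its output has $d^C\le N/m$ bits.

Lemma 3.1 now gives a set $Z_{i,U}$, containing at least half of $\mathcal Z$, on which its conclusion holds for $\Sigma_{i,U}$. This set does not depend on $M_\ell$.

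Draw independent uniform vectors $z^1,\dots,z^t\in\mathcal Z$, independently of $M_\ell$, and put
$$U_i=z^ia^T-M_{\ell,i}.$$
Say that $i$ *succeeds* if $U_i\in\mathcal B_\ell$, $U_i$ is usable at $(v,i)$, and $z^i\in Z_{i,U_i}$. These $t$ events are independent.

Given $z^i$, the matrix $U_i$ is uniform on a translate of $\mathcal B_\ell$, with each entry shifted by at most $R_\ell$. So the total variation distance between $(U_i,z^i)$ and the uniform distribution on $\mathcal B_\ell\times\mathcal Z$ is at most
$$\frac{(m+1)D_\ell R_\ell}{2H_\ell+1}\le\frac18 .$$
Each $i$ therefore succeeds with probability at least $\frac78\cdot\frac12-\frac18>\frac14$.

It remains to show that $v$ serves $a$ whenever some $i$ succeeds. Write $U=U_i$ and $z=z^i$, and take $I^+,I^-$ from Lemma 3.1. For each choice of sign, let $A^\pm$ be the matrix obtained by stacking the blocks
$$A^\pm\big(u_f,\rho(i,U,g_f(I^\pm))\big),\qquad f=1,\dots,F.$$
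These two matrices produce the strings $\Sigma_{i,U}(I^+)$ and $\Sigma_{i,U}(I^-)$ at $v$, which are equal.

Since $U+M_{\ell,i}=za^T$, equation (3) gives
$$\langle\rho(i,U,g),\iota_\ell x\rangle=\langle g,z\rangle\langle a,x\rangle .$$
Apply (2) to each block at the point $\iota_\ell x$, and then apply Lemma 3.2:
$$\|A^+J_\ell x\|_p^p\ge\lambda_+^{\ell-1}|\langle a,x\rangle|^p\sum_f|\langle g_f(I^+),z\rangle|^p\ge\lambda_+^\ell|\langle a,x\rangle|^p,$$
$$\|A^-J_\ell x\|_p^p\le\lambda_-^{\ell-1}|\langle a,x\rangle|^p\sum_f|\langle g_f(I^-),z\rangle|^p\le\lambda_-^\ell|\langle a,x\rangle|^p .$$
So $v$ serves $a$, and the claim follows.

*From $P(\ell)$ to $P(\ell+1)$.* Let $\ell<L$. Fix a node $v'$ of stage $\ell+1$ and an index $i\in[t]$. By the claim and a union bound, each $U\in\mathcal B_{\ell+1}$ is unusable at $(v',i)$ with probability at most $F|\mathcal G|(3/4)^t$.

By Markov's inequality, more than $1/8$ of $\mathcal B_{\ell+1}$ is unusable at $(v',i)$ with probability at most $8F|\mathcal G|(3/4)^t$. There are at most $tn/F$ pairs $(v',i)$. The total failure probability is therefore at most
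$$8tn|\mathcal G|(3/4)^t\le8t|\mathcal G|\,(27/32)^{d^{1/3}}<1$$
for large $d$. Hence some choice of $M_\ell$ establishes $P(\ell+1)$.

*The top stage.* Given $P(L)$, the claim provides an $M_L$ for which the node of stage $L$ serves $a=1\in\mathbb Z^1$. Let $A^\pm$ be its witnesses, with zero rows at the remaining leaves. They produce the same string at that node, and hence at the root.

Put $x^*=J_L(1)$ and $c_\pm=\lambda_\pm^{L/p}$. Then (2) gives $\|A^-x^*\|_p\le c_-$ and $\|A^+x^*\|_p\ge c_+$. Also $x^*_1=1$, and
$$\|x^*\|_\infty\le\prod_{\ell=1}^L dH_\ell\le n^{2L}\le n^{2\log n}.$$
Since $1\le\lambda_-\le\lambda_+\le F^2$ for large $d$, we have $1\le c_-\le c_+\le n^2$. Finally,
$$\frac{c_+}{c_-}=\Big(\frac{\alpha+\beta\varepsilon}{\alpha+\beta\varepsilon/2}\Big)^{L/p}\ge n^{\delta/\log d},\qquad\text{where }\ \delta=\frac1{2cp}\log\frac{\alpha+\beta\varepsilon}{\alpha+\beta\varepsilon/2}>0 .$$
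∎

**Proof of Theorem 4.1.** The matrices $A^-$ and $A^+$ have the same root string, so they receive the same estimate at $x^*$. Therefore
$$c_+\le\|A^+x^*\|_p\le\Delta\cdot\mathrm{Est}(x^*)\le\Delta\|A^-x^*\|_p\le\Delta c_- .$$
∎

## C Proofs for Section 5

**Proof of Theorem 5.1.** Apply Proposition 4.2 to the left half of the tree, giving every row there the target value $0$. We increase $K$ by one to allow for the halving of $n$. Put
$$G=c_+/c_-,\qquad \Lambda=n^3,\qquad \omega=\lceil\sqrt{c_-c_+}\,\rceil\le2\sqrt{c_-c_+}.$$
The bound on the entries of $A^+$ gives $\|A^+y\|_p\le\Lambda\|y\|_p$ for all $y$.

In the right half of the tree, place the following rows, together with zero rows:

- $\Lambda(\mathbf e_j-x_j^*\mathbf e_1)$ with target $0$, for $j=2,\dots,d$;
- $\omega\mathbf e_1$ with target $\omega$.

All entries have $O(\log^2n)$ bits. The two resulting inputs have the same root string, so the scheme returns the same vector $x$ on both. Their objective functions $f_\pm$ satisfy
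$$f_\pm(x)^p=\|A^\pm x\|_p^p+\Lambda^p\|x-x_1x^*\|_p^p+\omega^p|x_1-1|^p .$$
In particular, $\min f_-\le f_-(x^*)\le c_-$ and $\min f_+\le f_+(0)=\omega$.

If $|x_1|\le1/2$, then
$$f_-(x)\ge\omega/2\ge\tfrac12\sqrt G\,\min f_- .$$
If $|x_1|>1/2$, the triangle inequality gives
$$2f_+(x)\ge\|A^+x\|_p+\Lambda\|x-x_1x^*\|_p\ge|x_1|\,\|A^+x^*\|_p\ge c_+/2,$$
so $f_+(x)\ge c_+/4\ge\frac18\sqrt G\,\min f_+$.

Thus $\Delta\ge\sqrt G/8$. The theorem follows after decreasing $\delta$. ∎

## D Proofs for Section 6

**Algorithm.** Start with $Q=0$ and $W=0$, and ignore zero rows. Write $Q^\dagger$ for the pseudoinverse of $Q$. On receiving a row $a$:

1. If $a\notin\mathrm{range}(Q)$ or $a^TQ^\dagger a>1$, set $s=0$. Otherwise let $s\ge0$ be the largest integer with $4^sa^TQ^\dagger a\le1$.
2. Put $b=2^sa$ and $w=2^{-\lceil ps\rceil}$.
3. Add $wbb^T$ to $Q$, and add $w$ to $W$.
4. If $p>2$, also add $wb^{\otimes2j}$ and $wb^{\otimes(2j+2)}$ to two stored tensors.

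**Proof of Theorem 6.1.** Fix $x$. Put $y_i=\langle b_i,x\rangle$ and $m_q=\sum_iw_i|y_i|^q$. By the choice of $w_i$,
$$\tfrac12\|Ax\|_p^p\le m_p\le\|Ax\|_p^p.\tag{4}$$

After row $i$ is processed we have $b_ib_i^T\preceq Q$. In the first case of step 1 this holds because $w_i=1$. In the second case it held already before the update. Since $Q$ only increases,
$$\max_i|y_i|^2\le x^TQx=m_2.\tag{5}$$

*Bit length.* If $p\ge2$, then $w_i4^{s_i}\le1$, so $Q\preceq A^TA$. If $p<2$, then (5) gives $m_2\le m_p\,m_2^{1-p/2}$, and so
$$m_2^{1/2}\le m_p^{1/p}\le\|Ax\|_p.\tag{6}$$
In both cases $\|Q\|\le2^{O(B)}$ throughout the stream.

A nonzero integer row in the range of $Q$ has $a^TQ^\dagger a\ge1/\|Q\|$, so $s=O(B)$. Every stored number is therefore dyadic with $O(B)$ bits. This gives the stated space and time bounds.

*Total weight.* Let $\mathrm{pdet}(Q)$ be the product of the nonzero eigenvalues of $Q$. A row in the current range multiplies it by
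$$1+wb^TQ^\dagger b\ge1+w/4\ge\exp(w/5).$$

At most $d$ rows lie outside the current range. Each of them has $w=1$ and multiplies $\mathrm{pdet}(Q)$ by its squared distance to that range. The product of these squared distances is the Gram determinant of linearly independent integer vectors, which is at least $1$. Hence
$$\exp((W-d)/5)\le\mathrm{pdet}(Q)\le2^{O(dB)},$$
and $W=O(dB)$.

*The case $p\le2$.* Put $\mathrm{Est}(x)=(x^TQx)^{1/2}$. For $p=2$ this equals $\|Ax\|_2$. For $p<2$, combine (6), (4) and Hölder's inequality:
$$\mathrm{Est}(x)\le\|Ax\|_p\le2^{1/p}m_p^{1/p}\le2^{1/p}W^{1/p-1/2}\,\mathrm{Est}(x).$$

*The case $p>2$.* Write $|y|_q=(m_q/W)^{1/q}$. This is an $L_q$ norm for a probability measure, so it increases with $q$. The stored tensors determine
$$\Gamma=\max\Big\{|y|_{2j},\ W^{-(1-\theta)/(2j+2)}\,|y|_{2j+2}\Big\}.$$

By (5), $\max_i|y_i|\le\sqrt W\,|y|_2\le\sqrt W\,|y|_p$. Therefore
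$$|y|_{2j+2}^{2j+2}\le|y|_p^p\,\max_i|y_i|^{2-2\theta}\le W^{1-\theta}\,|y|_p^{2j+2}.$$
Together with $|y|_{2j}\le|y|_p$, this shows that $\Gamma\le|y|_p$.

Conversely, $p=2j(1-\theta)+(2j+2)\theta$, so Hölder's inequality gives
$$|y|_p^p\le|y|_{2j}^{2j(1-\theta)}\,|y|_{2j+2}^{(2j+2)\theta}\le W^{\theta(1-\theta)}\,\Gamma^p .$$

Put $\mathrm{Est}(x)=W^{1/p}\Gamma$. This is a maximum of two seminorms in $x$, so it is convex. By (4),
$$\mathrm{Est}(x)\le\|Ax\|_p\le2^{1/p}\,W^{\theta(1-\theta)/p}\,\mathrm{Est}(x).$$
Substituting $W=O(dB)$ completes both cases. ∎
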